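\documentclass[10pt,reqno]{amsart}

\usepackage{amssymb,mathtools,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\bE{\mathbb{E}}
\newcommand\bH{\mathbb{H}}
\newcommand\bL{\mathbb{L}}
\newcommand\bP{\mathbb{P}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\cC{\mathcal{C}}
\newcommand\cL{\mathcal{L}}
\newcommand\cM{\mathcal{M}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\ep{\varepsilon}
\newcommand\ii{\mathrm{i}}
\newcommand\err{\operatorname{err}}

\begin{document}

\title[Measurable coefficients and slowly varying symbols]
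{An $L_q(L_p)$-theory for non-local equations with measurable coefficients: a characterization of low intensity of small jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation $\partial_t^\alpha u=\cL^\sigma u+f$, $0<\alpha\le1$, where $\cL^\sigma$ is the generator of
$$
dX_t=\sigma(t,X_{t-})\,dZ_t .
$$
Here $Z$ is an isotropic unimodal pure jump L\'evy process, and the matrix $\sigma$ is uniformly elliptic and merely measurable in $(t,x)$. We prove that the maximal $L_q(L_p)$-estimate holds for all such $\sigma$ and all $1<p,q<\infty$ if and only if the characteristic exponent of $Z$ is slowly varying at infinity. In the slowly varying case the theory extends to non-symmetric kernels, to non-convex Isaacs equations, and, without weights, up to the boundary of Lipschitz and fractal domains. In that case we also prove that the stochastic equation is weakly well posed from every starting point in every dimension, and that its solution is strong Feller. The variance gamma and geometric stable processes are covered. The positive results rest on a maximal inequality which shows that changing the coefficients is a perturbation of lower order. The converse uses laminates.
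\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

L\'evy processes whose characteristic exponent grows more slowly than every power describe motions with infinitely many, but scarce, small jumps. The variance gamma and geometric stable processes are the standard examples, and their generators are close relatives of the logarithmic Laplacian (see e.g. \cite{GRT,KM,CW}). In a heterogeneous medium, or under a control, the size and the direction of a jump depend on the current state. The dependence is then often discontinuous.

In this article we consider the stochastic equation
\begin{equation}\label{sde}
dX_t=\sigma(t,X_{t-})\,dZ_t
\end{equation}
and the evolution equation
\begin{equation}\label{pde}
\partial_t^\alpha u=\cL^\sigma u+f,\quad t>0\,;\qquad u(0,\cdot)=0 .
\end{equation}
Here $\partial_t^\alpha$ is the Caputo derivative of order $\alpha\in(0,1]$, $Z$ is a pure jump L\'evy process in $\R^d$ with a radially non-increasing jump kernel $j(|y|)$ and characteristic exponent $\psi$, and
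\begin{equation}\label{Lsigma}
\cL^\sigma u(t,x)=\frac12\int_{\R^d}\big(u(x+\sigma(t,x)y)+u(x-\sigma(t,x)y)-2u(x)\big)j(|y|)\,dy .
\end{equation}
We ask for which $Z$ these equations have a complete theory when $\sigma$ and $\sigma^{-1}$ are bounded and $\sigma$ is only measurable.

For Brownian noise there is no such theory. The $W^2_p$-estimates fail \cite{Ur}, and so does uniqueness in law if $d\ge3$ \cite{Nad}. One needs either some continuity of the coefficients or a bound on their eccentricity, as in \cite{Cor}.

For non-local operators, the known $L_p$-theories also ask for continuity in $x$. Stable-like kernels $a(t,x,y)|y|^{-d-\varsigma}$ were treated in \cite{MP92} for $a$ homogeneous in $y$, and in \cite{MP14,DJK23,DL} for $a$ H\"older continuous in $x$ and measurable in $y$. Recently Ryu \cite{Ryu} weakened H\"older continuity to Dini continuity. Dong, Jung and Kim \cite{DJK26} weakened it to square-Dini continuity and, adapting a construction of C.~Liu, showed that this is sharp. For other classes of kernels we refer to \cite{CKP}, and to \cite{DR} for $x$-independent singular L\'evy measures.

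An $L_q(L_p)$-theory which allows low intensity of small jumps was developed by Kang and Park. They treated \eqref{pde} with $\sigma=I$ and $\alpha<1$ in \cite{KP1}, and parabolic equations with kernels $a(t,y)j(|y|)$ in \cite{KP2}. In both papers the kernel is independent of $x$. The martingale problem for low intensity kernels was solved by Hu and Zhao \cite{HZ} and by Iyer \cite{Iy} under continuity assumptions in $x$. For one-dimensional equations driven by a gamma process one can use a change of measure \cite{BGSS}.

In those works low intensity is a difficulty: there is no scaling, and heat kernels can be unbounded. The purpose of this paper is to show that it is also exactly the property that makes regularity of the coefficients unnecessary. We prove the following.
\begin{itemize}
\item[(1)] If $\psi$ is slowly varying at infinity, then \eqref{pde} has maximal $L_q(L_p)$-regularity for all $1<p,q<\infty$ and all measurable uniformly elliptic $\sigma$. The same holds for Isaacs equations and for Dirichlet problems in rough domains (Theorem \ref{thm1}).
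\item[(2)] Under the same hypothesis, \eqref{sde} has a unique weak solution from every point, in every dimension (Theorem \ref{thm2} and Corollary \ref{corsde}).
\item[(3)] If $\psi$ is not slowly varying, then the $L_p$-estimate fails for large $p$ for some $\sigma$ which takes only two values, both as close to $I$ as we please (Theorem \ref{thm3}).
\end{itemize}
No smoothness or scaling of $j$ is assumed. Our kernels have no regularity in $x$ but have some structure in $y$ (Assumption \ref{assJ}). Hence (1) neither contains nor follows from the results for stable-like kernels quoted above.

The reason for (1) is that $\psi(\sigma^{T}\xi)/\psi(\xi)\to1$ as $|\xi|\to\infty$. This only concerns constant $\sigma$, however. For measurable $\sigma$ we need an estimate with the supremum over the coefficients inside the $L_p$-norm, although the symbols are not smooth. This is Proposition \ref{key}. Its proof combines the method of rotations \cite{CZ} with the frequency decomposition of Duoandikoetxea and Rubio de Francia \cite{DRdF}.

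The usual route from $L_p$-estimates to (2) is closed, because our Sobolev spaces contain unbounded functions for every $p<\infty$. We instead prove a Krylov-type estimate which is valid after the first jump of a given size, using a Bellman equation as in \cite{Kry}. We then reach the starting point by a continuity estimate in the spirit of \cite{KM}, proved by doubling the variables \cite{IL}. For (3) we adapt the staircase laminates of \cite{CFM,AFS}, realizing them by plane waves whose frequencies lie where slow variation fails.

We close this section with notation. We write $\hat y=y/|y|$, and $d\theta$ is the normalized surface measure on the unit sphere $S^{d-1}$. The Schwartz class is $\cS$, $\|\cdot\|_p$ is the norm of $L_p=L_p(\R^d)$, and $\tau_yu=u(\cdot+y)$. The Hardy--Littlewood maximal function of $u$ is $Mu$. Solutions and coefficients are real-valued. The letters $C,c$ denote positive constants which may change between occurrences.

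\section{Main results}

Let $j:(0,\infty)\to[0,\infty)$ be non-increasing, with
$$
\int_{\R^d}(1\wedge|y|^2)j(|y|)\,dy<\infty,\qquad \int_{\R^d}j(|y|)\,dy=\infty .
$$
Put
$$
\psi(\xi)=\psi(|\xi|)=\int_{\R^d}(1-\cos(\xi\cdot y))j(|y|)\,dy,\qquad h(r)=\int_{|y|>r}j(|y|)\,dy .
$$
Let $Z$ be the L\'evy process with exponent $\psi$, and let $\cL=\cL^I$ be its generator, whose symbol is $-\psi$. Recall that $\psi$ is \emph{slowly varying} if $\psi(sR)/\psi(R)\to1$ as $R\to\infty$ for each $s>0$. We measure the intensity of small jumps by
$$
\beta:=\limsup_{r\downarrow0}\frac{h(r/2)}{h(r)}-1 .
$$
If $\psi$ is slowly varying, then $\beta=0$ (Lemma \ref{tauber}).

Let $H^{\psi,2}_p$ be the completion of $\cS$ in the norm $\|u\|_p+\|\cL u\|_p$. By mollification, $u\in L_p$ belongs to $H_p^{\psi,2}$ if and only if there is $w\in L_p$ with $\int u\,\cL\varphi=\int w\varphi$ for all $\varphi\in\cS$. Set $\bL_{q,p}(T)=L_q((0,T);L_p)$. We write $u\in\bH^\alpha_{q,p}(T)$ if $u\in L_q((0,T);H^{\psi,2}_p)$ and
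$$
u(t)=\frac1{\Gamma(\alpha)}\int_0^t(t-s)^{\alpha-1}w(s)\,ds\quad\text{for some } w\in\bL_{q,p}(T).
$$
Then $\partial_t^\alpha u:=w$. Thus the zero initial condition is part of the definition. The norm is
$$
\|u\|_{\bH^\alpha_{q,p}(T)}=\|\partial_t^\alpha u\|_{\bL_{q,p}(T)}+\|\cL u\|_{\bL_{q,p}(T)}+\|u\|_{\bL_{q,p}(T)} .
$$

We now introduce our kernels. Fix $\Lambda\ge2$ and a Borel function $g\ge0$ such that
\begin{equation}\label{gcond}
\int_{\R^d}\frac{g(y)}{1+h(|y|)}\,dy<\infty .
\end{equation}

\begin{assumption}\label{assJ}
The kernel has the form
$$
J(t,x,y)=a(t,x,\hat y)\,j\big(b(t,x,\hat y)|y|\big)+J_0(t,x,y),
$$
where $a,b,J_0$ are Borel functions with $|a|\le\Lambda$, $\Lambda^{-1}\le b\le\Lambda$ and $|J_0(t,x,y)|\le g(y)$. Moreover,
$$
\Lambda^{-1}\le m(t,x):=\int_{S^{d-1}}a(t,x,\theta)\,b(t,x,\theta)^{-d}\,d\theta\le\Lambda .
$$
\end{assumption}

The associated operator is
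\begin{equation}\label{Ldef}
Lu(t,x)=\int_{\R^d}(u(x+y)-u(x))J(t,x,y)\,dy .
\end{equation}
If $\beta<1/4$, then $h(r)\le Cr^{-1/3}$ for $r\le1$, so the integral converges absolutely for $u\in C_b^1$. Under the hypotheses of the theorems below, $L$ extends by continuity to a bounded operator from $H^{\psi,2}_p$ to $L_p$ (Proposition \ref{key}).

\begin{remark}\label{remJ}
(i) Call a Borel matrix function $\sigma$ \emph{uniformly elliptic} if $\sigma$ and $\sigma^{-1}$ are bounded. The kernel of $\cL^\sigma$ is $|\det\sigma|^{-1}j(|\sigma^{-1}y|)$. It satisfies Assumption \ref{assJ} with $a=|\det\sigma|^{-1}$, $b=|\sigma^{-1}\hat y|$ and $J_0=0$. Computing the volume of $\sigma B_1$ in polar coordinates gives $m\equiv1$.

(ii) A kernel $a(t,x,y)j(|y|)$, with $a$ bounded above and below, is admissible if $a$ approaches a limit along each ray as $y\to0$, at a uniform rate $\varpi(|y|)$ such that $g=\varpi j$ satisfies \eqref{gcond}. For geometric stable kernels, $\varpi(r)=(\log\log(1/r))^{-2}$ near $0$ is enough.
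\end{remark}

\begin{assumption}\label{assD}
$D\subset\R^d$ is open. Either $D=\R^d$, or $\delta(x):=\operatorname{dist}(x,\partial D)$ satisfies
$$
|\{y\in B_r(x):\delta(y)\le\eta r\}|\le N_0\,\eta^{\vartheta}r^d\qquad(x\in\R^d,\ r>0,\ 0<\eta\le1)
$$
with constants $N_0,\vartheta>0$.
\end{assumption}

This holds for half spaces, for bounded Lipschitz domains and their exteriors, and for fractal domains such as the von Koch snowflake.

Our first result concerns the operator
\begin{equation}\label{isaacs}
F(u)=\inf_{\iota}\sup_{\iota'}L_{\iota\iota'}u,
\end{equation}
where $\{L_{\iota\iota'}\}$ is a countable family of operators \eqref{Ldef}. A single linear operator is a special case.

\begin{theorem}\label{thm1}
Let $\alpha\in(0,1]$ and $p,q\in(1,\infty)$, and let $D$ satisfy Assumption \ref{assD}. There is $\beta_0=\beta_0(d,\alpha,p,q,\Lambda,N_0,\vartheta)>0$ such that the following holds if $\beta\le\beta_0$, and in particular whenever $\psi$ is slowly varying. Let the kernels in \eqref{isaacs} satisfy Assumption \ref{assJ}, and suppose that
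\begin{itemize}
\item[(a)] either $m_{\iota\iota'}(t,x)=m(x)$ does not depend on $t,\iota,\iota'$;
\item[(b)] or $p=q=2$.
\end{itemize}

(i) For $T<\infty$ and $f\in\bL_{q,p}(T)$ there is a unique $u\in\bH^\alpha_{q,p}(T)$ such that
$$
\partial_t^\alpha u=F(u)+f\ \text{ a.e. in }(0,T)\times D,\qquad u=0\ \text{ a.e. in }(0,T)\times D^c .
$$
It satisfies
\begin{equation}\label{mainest}
\|u\|_{\bH^\alpha_{q,p}(T)}\le C\|f\|_{\bL_{q,p}(T)},
\end{equation}
and the same estimate holds for the difference of two solutions. The constant $C$ depends only on $j,g,T$ and the parameters of $\beta_0$.

(ii) Let the kernels be independent of $t$. There is $\mu_0$ such that for $\mu\ge\mu_0$ and $f\in L_p$, the problem $\mu u-F(u)=f$ in $D$, $u=0$ in $D^c$, has a unique solution $u\in H^{\psi,2}_p$. Moreover, $\|\cL u\|_p+\mu\|u\|_p\le C\|f\|_p$.
\end{theorem}

Condition (a) is automatic for the operators $\cL^\sigma$, and for every linear operator with a time-independent kernel. Note that \eqref{mainest} controls $\cL u$ on all of $\R^d$, across $\partial D$. For $(-\Delta)^s$ in a ball this is false when $p\ge1/s$, as the solution $(1-|x|^2)_+^s$ shows.

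A probability measure on the space of c\`adl\`ag paths $X:[s,\infty)\to\R^d$ \emph{solves the martingale problem} for $L$ if $\varphi(X_t)-\int_s^tL\varphi(r,X_r)\,dr$ is a martingale for each $\varphi\in C_c^\infty$.

\begin{theorem}\label{thm2}
There is $\beta_0=\beta_0(d,\Lambda)>0$ such that the following holds if $\beta\le\beta_0$. Let $J$ satisfy Assumption \ref{assJ} with $a\ge\Lambda^{-1}$, and let
\begin{equation}\label{twosided}
\Lambda^{-1}j(\Lambda|y|)\le J(t,x,y)\le\Lambda j(|y|/\Lambda).
\end{equation}
Then the martingale problem for $L$ has exactly one solution for every initial time and every initial distribution. The solutions form a strong Markov process. Its transition operators satisfy
\begin{equation}\label{feller}
|P_{s,t}\varphi(x)-P_{s,t}\varphi(x')|\le\frac{C\sup|\varphi|}{(t-s)\,(1+h(|x-x'|))^{\gamma}}
\end{equation}
for bounded Borel $\varphi$ and $0<t-s\le1$, where $\gamma=\gamma(d,\Lambda)>0$.
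\end{theorem}

\begin{corollary}\label{corsde}
Let $\psi$ be slowly varying and let $\sigma$ be uniformly elliptic. Then, for every $d\ge1$ and every starting point, \eqref{sde} has a weak solution, and it is unique in law.
\end{corollary}

The last theorem shows that slow variation cannot be dispensed with.

\begin{theorem}\label{thm3}
Suppose that $\psi$ is not slowly varying, and let $\eta>0$. There is $p_0<\infty$ such that the following holds for $p>p_0$.

(i) For $\alpha\in(0,1]$ and $T>0$, there are a Borel function $\sigma(t,x)$, taking two values and satisfying $\|\sigma-I\|<\eta$, and functions $u_n\in C_c^\infty((0,T)\times\R^d)$ such that
$$
\sup_n\big(\|\partial_t^\alpha u_n-\cL^\sigma u_n\|_{\bL_{p,p}(T)}+\|u_n\|_{\bL_{p,p}(T)}\big)<\infty,\qquad\|\cL u_n\|_{\bL_{p,p}(T)}\to\infty .
$$

(ii) If $d\ge2$, there are such a function $\sigma(x)$ and $u_n\in C_c^\infty(\R^d)$ for which $\|\cL^\sigma u_n\|_p+\|u_n\|_p$ is bounded and $\|\cL u_n\|_p\to\infty$.
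\end{theorem}

Theorems \ref{thm1} and \ref{thm3}, with Remark \ref{remJ}(i), give the characterization.

\begin{corollary}
Fix $\alpha\in(0,1]$ and $T>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $\psi$ is slowly varying at infinity.
\item[(ii)] For all $p,q\in(1,\infty)$ and all uniformly elliptic $\sigma(t,x)$, there is $C$ such that $\|u\|_{\bH^\alpha_{q,p}(T)}\le C\|\partial_t^\alpha u-\cL^\sigma u\|_{\bL_{q,p}(T)}$ for $u\in C_c^\infty((0,\infty)\times\R^d)$.
\end{itemize}
If $d\ge2$, they are also equivalent to:
\begin{itemize}
\item[(iii)] For all $p\in(1,\infty)$ and all uniformly elliptic $\sigma(x)$, there is $C$ such that $\|\cL u\|_p\le C(\|\cL^\sigma u\|_p+\|u\|_p)$ for $u\in C_c^\infty(\R^d)$.
\end{itemize}
\end{corollary}

\begin{example}
Suppose that $j(r)$ is comparable to $r^{-d}\ell(1/r)$ near $0$, with $\ell$ slowly varying. Then $\beta=0$ by \cite[Proposition 1.5.9a]{BGT}. This covers all the slowly varying examples of \cite{KP1}. Stable processes of small index are also covered, for given $p,q$ and $\Lambda$.
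\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|l|}
\hline
$\psi(R)$&$\beta$&Estimate \eqref{mainest} for measurable $\sigma$\\
\hline\hline
$\log(1+R^{\varsigma})$, $0<\varsigma\le2$&$0$&holds for all $p,q,\Lambda$\\
$\log(1+\log(1+R^2))$&$0$&holds for all $p,q,\Lambda$\\
$R^\varsigma$, $0<\varsigma<2$&$2^\varsigma-1$&holds if $2^\varsigma-1\le\beta_0$, fails for large $p$\\
\hline
\end{tabular}
\end{center}
\end{example}

\section{Estimates of the directional operators}\label{sec3}

Let $0<\ep\le1/4$ and $\lambda\ge1$, and put $H=\lambda+h$. Throughout this section and the next we assume that
\begin{equation}\label{Hcond}
H(r/2)\le(1+\ep)H(r)\quad\text{for all }r>0,\qquad\int_{\R^d}\frac{g(y)}{H(|y|)}\,dy\le\ep .
\end{equation}
If $\beta<\ep$, then \eqref{Hcond} holds for all large $\lambda$. We use nothing else about $j$ except monotonicity. In particular $j(|y|)$ may be integrable, which will be needed in Section \ref{sec6}. Constants in this section depend only on $d,p,\Lambda$.

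Since $j$ is non-increasing,
\begin{equation}\label{jbound}
r^dj(r)\le C\big(h(r/2)-h(r)\big)\le C\ep H(r).
\end{equation}
Let $\nu(r)=-h'(r)=|S^{d-1}|r^{d-1}j(r)$. For $z\in\R^d$ define the directional operator
$$
D_zu=\int_0^\infty(\tau_{rz}u-u)\,\nu(r)\,dr .
$$
Then $\cL=\int D_\theta\,d\theta$. Our main object is the sublinear operator
$$
\cR u=\int_{S^{d-1}}\sup_{\Lambda^{-1}\le\rho\le\Lambda}|D_{\rho\theta}u-\cL u|\,d\theta+\int_{\R^d}|\tau_yu-u|\,g(y)\,dy .
$$
In polar coordinates, the part of $Lu$ coming from $a\,j(b|y|)$ is $\int ab^{-d}D_{\theta/b}u\,d\theta$. Hence every kernel satisfying Assumption \ref{assJ} obeys the pointwise bound
\begin{equation}\label{point}
|Lu-m\cL u|\le\Lambda^{d+1}\cR u .
\end{equation}

\begin{proposition}\label{key}
Let $1<p<\infty$. There is $\ep_0=\ep_0(d,p,\Lambda)>0$ such that, if $\ep\le\ep_0$, then
\begin{equation}\label{keyest}
\|\cR u\|_p\le C\ep\,\|(\lambda-\cL)u\|_p,\qquad u\in\cS .
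\end{equation}
\end{proposition}

Since $|\cR u-\cR v|\le\cR(u-v)$, it follows that $\cR$ and $L$ extend continuously to $H^{\psi,2}_p$. The inequalities \eqref{point} (a.e.) and \eqref{keyest} remain valid there.

We compare each $D_z$ with an operator whose symbol is smooth:
$$
\cL_0u=\int_0^\infty(e^{r^2\Delta}u-u)\nu(r)\,dr .
$$
Its symbol is $-\phi(|\xi|^2)$, where $\phi(s)=\int_0^\infty(1-e^{-sr^2})\nu(r)\,dr$. Clearly
\begin{equation}\label{phibd}
\lambda+\phi(r^{-2})\ge(1-e^{-1})H(r),\qquad|\xi|^{N}|D_\xi^N\phi(|\xi|^2)|\le C(d,N)\,\phi(|\xi|^2).
\end{equation}
Since $\phi$ is a Bernstein function, $(\lambda+\phi)^{-1}$ is the Laplace transform of a finite measure $U$ on $[0,\infty)$. Thus, for $u\in\cS$ and $v=(\lambda-\cL_0)u$,
\begin{equation}\label{potential}
u=\int_{[0,\infty)}e^{s\Delta}v\;U(ds),\qquad U([0,r^2])\le\frac{e}{\lambda+\phi(r^{-2})}\le\frac{C}{H(r)} .
\end{equation}

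\begin{lemma}\label{direction}
For $u\in\cS$ and $v=(\lambda-\cL_0)u$,
$$
\Big\|\int_{S^{d-1}}\sup_{\Lambda^{-1}\le\rho\le\Lambda}|D_{\rho\theta}u-\cL_0u|\,d\theta\Big\|_p\le C\ep\|v\|_p .
$$
\end{lemma}

\begin{proof}
By approximation in $W^2_p\cap C_b^2$ and Fatou's lemma, we may assume that $\hat u\in C_c^\infty(\R^d\setminus\{0\})$.

\textbf{Step 1} (Decomposition). Take a non-negative $\chi\in C_c^\infty((1/2,2))$ with $\sum_{k\in\bZ}\chi(2^kr)=1$ for $r>0$. Put $H_k=H(2^{-k})$ and $\nu_k(r)=\chi(2^kr)\nu(r)$. On $[2^{-k-1},2^{-k+1}]$, both $j$ and its total variation are at most $j(2^{-k-1})$. So \eqref{jbound} gives
\begin{equation}\label{nuk}
\|\nu_k\|_{L_1}+2^{-k}\|\nu_k'\|_{TV}+\|(r\nu_k)'\|_{TV}\le C\ep H_k .
\end{equation}
By \eqref{Hcond}, $H_k\le H_{k+i}\le(5/4)^iH_k$ for $i\ge0$.

Let $W_l$ be the operator with multiplier $w_l(2^{-l}\xi)$, where
$$
w_l(\zeta)=\frac{H_l\,\chi(|\zeta|)}{\lambda+\phi(4^l|\zeta|^2)} .
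$$
By \eqref{phibd}, every derivative of $w_l$ is bounded uniformly in $l$. We have $u=\sum_lH_l^{-1}W_lv$, and the sum is finite. Since $D_z-\cL_0=\int(\tau_{rz}-e^{r^2\Delta})\nu(r)\,dr$, we obtain
\begin{equation}\label{decomp}
(D_z-\cL_0)u=\sum_{i\le0}(S_i^z-E_i)v+\sum_{i\ge1}S_i^zv-\sum_{i\ge1}E_iv,
\end{equation}
where
$$
S_i^z=\sum_{k}\int\tau_{rz}W_{k+i}\frac{\nu_k(r)}{H_{k+i}}\,dr,\qquad E_i=\sum_k\int e^{r^2\Delta}W_{k+i}\frac{\nu_k(r)}{H_{k+i}}\,dr .
$$
Below $z=\rho\theta$, and $Y=\R^d\times S^{d-1}\times[\Lambda^{-1},\Lambda]$ is the space of points $(x,\theta,\rho)$. The fundamental theorem of calculus in $\rho$ and H\"older's inequality give
\begin{equation}\label{sob}
\Big\|\int\sup_\rho|\Phi|\,d\theta\Big\|_p\le C\|\Phi\|_{L_p(Y)}+C\|\Phi\|_{L_p(Y)}^{1-1/p}\|\partial_\rho\Phi\|_{L_p(Y)}^{1/p} .
\end{equation}

\textbf{Step 2} (The smooth terms). The multiplier of the $k$-th summand of $S_i^z$ or $E_i$ is supported where $\xi=2^{k+i}\zeta$ with $1/2\le|\zeta|\le2$. On the support of $\nu_k$ we have $2^{i-1}\le2^{k+i}r\le2^{i+1}$.

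Let $i\le0$. Then $e^{\ii rz\cdot\xi}-e^{-r^2|\xi|^2}$, its $\rho$-derivative, and all their $\zeta$-derivatives are $O(2^i)$. Also $\|\nu_k\|_{L_1}/H_{k+i}\le C\ep(5/4)^{|i|}$. By Mikhlin's theorem, $S_i^z-E_i$ and its $\rho$-derivative have norm at most $C\ep(5/8)^{|i|}$ on $L_p$. In the same way, $E_i$ has norm at most $C\ep2^{-i}$ for $i\ge1$. By \eqref{sob}, the first and third sums in \eqref{decomp} contribute at most $C\ep\|v\|_p$.

\textbf{Step 3} (A bound with logarithmic loss). Let $i\ge1$. Integration by parts in $r$ shows that $\rho\,\partial_\rho S_i^{z}$ is given by the formula for $S_i^z$, with $\nu_k(r)\,dr$ replaced by the measure $-(r\nu_k)'$. For either operator, let $K_k$ be the convolution kernel of the $k$-th summand. By \eqref{nuk},
$$
\|K_k\|_1\le C\ep,\qquad\|\nabla K_k\|_1\le C\ep2^{k+i},\qquad\int|x||K_k(x)|\,dx\le C\ep2^{-k}.
$$
The Fourier supports of the $K_k$ have bounded overlap, so the operator has norm at most $C\ep$ on $L_2$. Moreover,
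\begin{align*}
\sum_k\int_{|x|>2|y|}|K_k(x-y)-K_k(x)|\,dx&\le C\ep\sum_k\min\big\{1,\,2^{k+i}|y|,\,(2^k|y|)^{-1}\big\}\\
&\le C\ep\,i .
\end{align*}
The Calder\'on--Zygmund theorem gives, for every $p\in(1,\infty)$,
\begin{equation}\label{crude}
\|S_iv\|_{L_p(Y)}+\|\partial_\rho S_iv\|_{L_p(Y)}\le C\ep\,i\,\|v\|_p .
\end{equation}

\textbf{Step 4} (Decay). By \eqref{nuk}, $|\int e^{\ii rs}\nu_k(r)\,dr|\le C\ep H_k\min\{1,2^k/|s|\}$. For every unit vector $\omega$,
$$
\int_{S^{d-1}}\min\{1,(2^i|\theta\cdot\omega|)^{-2}\}\,d\theta\le C2^{-i}.
$$
Thus Plancherel's theorem yields $\|S_iv\|_{L_2(Y)}\le C\ep2^{-i/2}\|v\|_2$. Interpolating with \eqref{crude} at an exponent further from $2$ than $p$, we get $\|S_iv\|_{L_p(Y)}\le C\ep2^{-ci}\|v\|_p$ with $c=c(p)>0$. By \eqref{sob} and \eqref{crude}, the second sum in \eqref{decomp} contributes at most
$$
C\ep\sum_{i\ge1}i\,2^{-c(1-1/p)i}\|v\|_p\le C\ep\|v\|_p .\qedhere
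$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
Taking $\rho=1$ in Lemma \ref{direction}, we find $\|(\cL-\cL_0)u\|_p\le C\ep\|v\|_p$. Hence, for small $\ep$,
\begin{equation}\label{equiv}
\|v\|_p=\|(\lambda-\cL_0)u\|_p\le2\|(\lambda-\cL)u\|_p ,
\end{equation}
and the first term of $\cR u$ obeys \eqref{keyest}. For the second term, \eqref{potential} gives
\begin{align*}
\|\tau_yu-u\|_p&\le C\|v\|_p\int\min\{1,|y|s^{-1/2}\}\,U(ds)\\
&\le C\|v\|_p\sum_{i\ge0}\frac{2^{-i}}{H(2^i|y|)}\le\frac{C\|v\|_p}{H(|y|)} .
\end{align*}
Integrate against $g$ and use \eqref{Hcond}.
\end{proof}

\section{Estimates near the boundary}\label{sec4}

In this section $D\ne\R^d$ satisfies Assumption \ref{assD}, and constants may also depend on $N_0$ and $\vartheta$. We show that the commutator of $\cL$ with $1_D$ is as small as $\cR$.

Let $A_kw(x)$ be the average of $|w|$ over $B_{2^{-k}}(x)$, and put
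$$
\cT_sw(x)=\sum_{k:\,2^{-k}\ge\delta(x)}\Big(\frac{2^{-k}}{\delta(x)}\Big)^{s}A_kw(x).
$$

\begin{lemma}\label{schur}
Let $p'=p/(p-1)$ and $s_0=\vartheta/(2p+2p')$. For $0\le s\le s_0$, $\cT_s$ is bounded on $L_p$.
\end{lemma}

\begin{proof}
Assumption \ref{assD} implies that $\int_{B_r(x)}\delta^{-t}\le C_tr^{d-t}$ for $0<t<\vartheta$. If $s<t<\vartheta$, then
$$
\cT_s(\delta^{-t})(x)\le C\sum_{2^{-k}\ge\delta(x)}2^{-ks}\delta(x)^{-s}2^{kt}\le C\delta(x)^{-t}.
$$
If $\delta(x)\le2^{-k}$ and $|x-y|<2^{-k}$, then $\delta(y)\le2^{1-k}$. So for $t>0$ with $s+t<\vartheta$, the adjoint kernel satisfies
$$
\cT_s^*(\delta^{-t})(y)\le C\sum_{2^{1-k}\ge\delta(y)}2^{-ks}\,2^{k(s+t)}\le C\delta(y)^{-t}.
$$
Use the first bound with $t=s_0p'$ and the second with $t=s_0p$, and apply Schur's test.
\end{proof}

The next lemma is a Hardy inequality which needs no boundary condition. An $L_2$ inequality of this kind for the logarithmic Laplacian appears in \cite{CW}.

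\begin{lemma}\label{hardy}
If $\ep$ is small enough, then $\|H(\delta)u\|_p\le C\|(\lambda-\cL)u\|_p$ for $u\in\cS$.
\end{lemma}

\begin{proof}
Let $v=(\lambda-\cL_0)u$. Fix $x\notin\partial D$, and let $k_0$ be the largest integer with $2^{-k_0}\ge\delta(x)$. We have $e^{s\Delta}|v|\le Mv$ for $s>0$, and $|v|\le Mv$. For $4^{-k-1}<s\le4^{-k}$ we also have $e^{s\Delta}|v|\le C\sum_{i\ge0}2^{-i}A_{k-i}v$. Since $H_k$ is non-decreasing in $k$, \eqref{potential} yields
$$
|u(x)|\le CH_{k_0}^{-1}Mv(x)+C\sum_{k\le k_0}H_k^{-1}A_kv(x).
$$
If $1+\ep\le2^{s_0}$, then $H(\delta(x))\le C(2^{-k}/\delta(x))^{s_0}H_k$ for $k\le k_0$. Therefore $H(\delta)|u|\le CMv+C\cT_{s_0}v$. Now apply Lemma \ref{schur} and \eqref{equiv}.
\end{proof}

\begin{proposition}\label{comm}
If $\ep$ is small enough, then multiplication by $1_D$ maps $H^{\psi,2}_p$ into itself, and $\cC u:=\cL(1_Du)-1_D\cL u$ satisfies
$$
\|\cC u\|_p\le C\ep\|(\lambda-\cL)u\|_p .
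$$
\end{proposition}

\begin{proof}
By density we may take $u\in\cS$. If $1_D(x)\ne1_D(y)$, then $\delta(x)$ and $\delta(y)$ are at most $|x-y|$. If also $2^{-k-1}<|x-y|\le2^{-k}$, then \eqref{jbound} gives $j(|x-y|)\le C\ep2^{kd}H(\delta(y))$. Hence
$$
\int|1_D(y)-1_D(x)|\,|u(y)|\,j(|x-y|)\,dy\le C\ep\,\cT_0\big(H(\delta)u\big)(x).
$$
By Lemmas \ref{schur} and \ref{hardy}, the function
$$
w(x)=\int(1_D(y)-1_D(x))u(y)j(|x-y|)\,dy
$$
satisfies the asserted bound. For $\varphi\in\cS$ we have $\int1_Du\,\cL\varphi=\int\varphi\,(1_D\cL u+w)$. Indeed, this is an algebraic identity when $j$ is replaced by $j1_{(r,\infty)}$, and we can let $r\downarrow0$ by dominated convergence. Thus $1_Du\in H^{\psi,2}_p$ and $\cC u=w$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec5}

We distinguish two cases, corresponding to (a) and (b):
\begin{equation}\label{cases}
\begin{aligned}
&\text{(a)}\quad\kappa=0,\ \text{ and }m_0=m_0(x)\text{ is Borel with }\Lambda^{-1}\le m_0\le\Lambda;\\
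&\text{(b)}\quad\kappa=1-\Lambda^{-2},\quad m_0=\Lambda,\quad p=q=2 .
\end{aligned}
\end{equation}

\begin{lemma}\label{contract}
Assume \eqref{cases}. Let $G:(0,T)\times H^{\psi,2}_p\to L_p$ be measurable in $t$, with $G(t,0)=0$. Suppose that, for all $u,v$ and $w=u-v$,
\begin{equation}\label{near}
\|G(t,u)-G(t,v)-m_0\cL w\|_p\le\kappa\|m_0\cL w\|_p+C_1\ep\|(\lambda-\cL)w\|_p .
\end{equation}
If $\ep\le\ep_1(\alpha,p,q,\Lambda,C_1)$, then $\partial_t^\alpha u=G(t,u)+f$ has a unique solution in $\bH^\alpha_{q,p}(T)$ for each $f\in\bL_{q,p}(T)$. The map $f\mapsto u$ is Lipschitz, with a constant depending only on $\alpha,p,q,\Lambda,\lambda,T$.

If $G$ is independent of $t$, the same holds for $\mu u-G(u)=f$ with $\mu\ge\lambda$, and $\|\cL u\|_p+\mu\|u\|_p\le C\|f\|_p$.
\end{lemma}

\begin{proof}
Let $Vw$ be the solution of $\partial_t^\alpha u=m_0\cL u+w$ given by Lemma \ref{base}. Equip $\bL_{q,p}(T)$ with the norm $\|e^{-\mu t}w\|_{\bL_{q,p}(T)}$, where $\mu^\alpha=\lambda$. A function $u=Vw$ solves the equation if and only if $w$ is a fixed point of
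$$
w\mapsto G(\cdot,Vw)-m_0\cL Vw+f .
$$
By \eqref{near} and Lemma \ref{base}, this map has Lipschitz constant at most $\kappa+C_1N\ep$. This is at most $(1+\kappa)/2<1$ for small $\ep$, and the first assertion follows. For the second, use $V=(\mu-m_0\cL)^{-1}$ and the last part of Lemma \ref{base}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\ep$ be small enough for the arguments below, put $\beta_0=\ep/2$, and choose $\lambda$ so that \eqref{Hcond} holds. In case (a) let $m_0=m$.

\textbf{Step 1} (The whole space). In both cases $|m_{\iota\iota'}-m_0|\le\kappa m_0$. By \eqref{point}, with $w=u-v$,
\begin{equation}\label{Fnear}
|F(u)-F(v)-m_0\cL w|\le\sup_{\iota,\iota'}|(L_{\iota\iota'}-m_0\cL)w|\le\kappa m_0|\cL w|+\Lambda^{d+1}\cR w .
\end{equation}
Proposition \ref{key} shows that $F$ satisfies \eqref{near}. So Lemma \ref{contract} proves the theorem for $D=\R^d$.

\textbf{Step 2} (Domains). By Proposition \ref{comm} we may define
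$$
G(u)=1_DF(1_Du)+1_{D^c}\,m_0\cL(1_{D^c}u),\qquad u\in H^{\psi,2}_p .
$$
Since $1_D\cL(1_{D^c}w)=-1_D\cC w$ and $1_{D^c}\cL(1_Dw)=1_{D^c}\cC w$, \eqref{Fnear} gives
$$
|G(u)-G(v)-m_0\cL w|\le\kappa m_0|\cL w|+\Lambda^{d+1}\cR(1_Dw)+2\Lambda|\cC w| .
$$
Also $\|(\lambda-\cL)(1_Dw)\|_p\le C\|(\lambda-\cL)w\|_p$. By Propositions \ref{key} and \ref{comm}, $G$ satisfies \eqref{near}.

Let $u$ be the unique solution of $\partial_t^\alpha u=G(u)+1_Df$. Because $G(1_Du)=1_DG(u)$, the function $1_Du$ solves the same equation. Hence $u=1_Du$, and $u$ solves the Dirichlet problem. Conversely, every solution of the Dirichlet problem solves $\partial_t^\alpha u=G(u)+1_Df$. This proves (i), and (ii) follows in the same way.
\end{proof}

\section{Proof of Theorem \ref{thm2}}\label{sec6}

Fix $\ep$ small enough for Proposition \ref{key} and Lemma \ref{contract}, with $\alpha=1$ and $p=q=2$. Put $\beta_0=\ep/2$, and fix $\lambda$ satisfying \eqref{Hcond}. Let $0\le s<T$. In this section $\|\cdot\|$ is the norm of $L_2((s,T)\times\R^d)$, and $\bar J(y)=\Lambda j(|y|/\Lambda)$. We use Lemma \ref{contract} with time reversed.

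We recall two standard facts about a solution of the martingale problem. First, its jump measure has compensator $J(t,X_{t-},y)\,dy\,dt$ \cite[Theorem II.2.42]{JS}. Second, $w(t,X_t)-\int_s^t(\partial_t+L)w(r,X_r)\,dr$ is a martingale if $w$ is absolutely continuous in $t$ with values in $C_b^2$ (see \cite[Section 4.3]{EK}).

We approximate $J$ by integrable kernels. For large $n$ put
$$
j_n=j\wedge j(1/n),\qquad J_n=a\,j_n(b|y|)+J_0\,1_{|y|>\Lambda/n},\qquad g_n=g\,1_{|y|>\Lambda/n}.
$$
Then $J_n=J$ for $|y|>\Lambda/n$, and $J_n$ satisfies the hypotheses of Theorem \ref{thm2} on the kernel relative to $(j_n,g_n)$. Moreover, \eqref{Hcond} holds for $(j_n,g_n)$ with the same $\ep$ and $\lambda$. Indeed, the tail $h_n$ of $j_n$ satisfies $h_n\le h$, with equality on $[1/n,\infty)$, and for $r<1/n$,
$$
h_n(r/2)-h_n(r)\le h\big(\tfrac1{2n}\big)-h\big(\tfrac1n\big)\le\ep\big(\lambda+h_n(r)\big).
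$$
Thus Proposition \ref{key} and Lemma \ref{contract} apply to the corresponding operators $L_n$, uniformly in $n$. Each $L_n$ is bounded on $L_2$ and on the space of bounded Borel functions. It generates a Markov jump process, with laws $\bP^n_{s,x}$.

\begin{lemma}\label{krylov}
Let $r>0$ be small. Let $\bP$ be any solution of the martingale problem for $L$, or for $L_n$ with $n\ge1/r$, with initial time $s$. Put $\tau=\inf\{t>s:|X_t-X_{t-}|>r\}$. Then
\begin{equation}\label{kry1}
\bE(\tau-s)\le\frac{C}{h(\Lambda r)},\qquad\bE\int_{\tau\wedge T}^T|f(t,X_t)|\,dt\le C_r\|f\|
\end{equation}
for all Borel $f$. Consequently,
\begin{equation}\label{kry2}
\bE\int_s^T|f(t,X_t)|\,dt\le\frac{C\sup|f|}{h(\Lambda r)}+C_r\|f\| .
\end{equation}
The constants do not depend on $n$ or on $\bP$.
\end{lemma}

\begin{proof}
The two cases are identical, so we treat $L$. By \eqref{twosided}, jumps larger than $r$ occur at rate at least $\Lambda^{-d-1}h(\Lambda r)$. This gives the first inequality in \eqref{kry1}. Next, $\bar J1_{|y|>r}\in L_2$. So for every Borel $w$,
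\begin{equation}\label{landing}
\bE\big[|w(\tau,X_\tau)|;\tau<T\big]\le\bE\int_s^T\!\!\int_{|y|>r}|w(t,X_t+y)|\bar J(y)\,dy\,dt\le C_r\|w\| .
\end{equation}

Let $f\ge0$ be continuous with compact support. The operator
$$
\cM w=\max\{\Lambda\cL w,\Lambda^{-1}\cL w\}+\Lambda^{d+1}\cR w
$$
satisfies \eqref{near} in case (b). Hence there is a solution $w$ of
$$
\partial_tw+\cM w+f=0,\qquad w(T)=0,\qquad\|w\|\le C\|f\| .
$$
Let $L'$ be the operator with the frozen kernel $J(t',x',\cdot)$. By \eqref{point}, $L'w\le\cM w$, and $L'$ commutes with convolutions. Denote by a subscript $\eta$ the convolution in $x$ with a non-negative mollifier. Then, for $t$ outside a null set which does not depend on $(t',x')$,
$$
\partial_tw_\eta(t,x)+L'w_\eta(t,x)+f_\eta(t,x)\le0\quad\text{for all }x .
$$
Choosing $(t',x')=(t,x)$, we get $\partial_tw_\eta+Lw_\eta+f_\eta\le0$. Optional stopping and \eqref{landing} now give
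$$
\bE\int_{\tau\wedge T}^Tf_\eta(t,X_t)\,dt\le\bE[w_\eta(\tau,X_\tau);\tau<T]\le C_r\|f\| .
$$
Let $\eta\downarrow0$. It follows that the expected occupation measure of $(t,X_t)$ on $(\tau\wedge T,T)$ has a density of norm at most $C_r$ in $L_2$. This proves \eqref{kry1}, and \eqref{kry2} follows.
\end{proof}

For a bounded Borel function $f$, let $u_n(t,x)=\bE^n_{t,x}\int_t^Tf(r,X_r)\,dr$. Then
\begin{equation}\label{un}
u_n(t,x)=\int_t^T(L_nu_n+f)(r,x)\,dr\quad\text{for all }t\in[s,T],\ x\in\R^d .
\end{equation}

\begin{lemma}\label{modulus}
There is $\gamma=\gamma(d,\Lambda)\in(0,1/2]$ such that
$$
|u_n(t,x)-u_n(t,x')|\le C\sup|f|\;H(|x-x'|+1/n)^{-\gamma}.
$$
The constant $C$ depends on $s,T$ only through an upper bound for $T-s$, and it does not depend on $n$.
\end{lemma}

\begin{proof}
Let $\sup|f|=1$ and $\omega=H^{-\gamma}$, where $0<\gamma\le1/2$.

\textbf{Step 1.} We claim that, for $\rho>0$,
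\begin{equation}\label{lyap}
\int\big(\omega(\rho+|y|)-\omega(\rho)\big)\bar J(y)\,dy\le C_2\gamma H(\rho)^{1-\gamma},\qquad C_2=C_2(d,\Lambda).
\end{equation}
The left side equals $\Lambda^{d+1}\int_0^\infty\omega'(\rho+r)h(r/\Lambda)\,dr$, and $\omega'=\gamma\nu H^{-\gamma-1}$. For $r\le\rho$, \eqref{jbound} gives $\omega'(\rho+r)\le C\gamma\omega(\rho)/\rho$, while \eqref{Hcond} gives $\int_0^\rho H(r/\Lambda)\,dr\le C\rho H(\rho)$. For $r>\rho$ we have $h(r/\Lambda)\le CH(\rho+r)$, and $\int_\rho^\infty\nu H^{-\gamma}\,dr\le2H(\rho)^{1-\gamma}$. This proves \eqref{lyap}.

\textbf{Step 2.} For $x,x'\in\R^d$ write $\rho=|x-x'|+1/n$, and put
$$
\pi(z)=\Lambda^{-1}j(2\Lambda|z-x|)\,1_{|z-x|>\rho}.
$$
On the support of $\pi$ we have $|z-x'|\le2|z-x|$. Hence $\pi(z)$ is at most both $J_n(t,x,z-x)$ and $J_n(t,x',z-x')$. Choose $\rho_0$ with $h(2\Lambda\rho_0)\ge\lambda$. For $\rho\le\rho_0$,
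$$
\int\pi\,dz=\Lambda^{-1}(2\Lambda)^{-d}h(2\Lambda\rho)\ge c_2H(\rho),\qquad c_2=c_2(d,\Lambda).
$$
Fix $\gamma$ with $2C_2\gamma\le c_2/2$. Then fix $N$ with $Nc_2\ge4$ and $N\omega(\rho_0)\ge2(T-s)$. Define
$$
V(t,x,x')=u_n(t,x)-u_n(t,x')-N\omega(\rho),\qquad\Theta(t)=\sup_{x,x'}V^+(t,x,x').
$$

\textbf{Step 3.} Suppose that $V(t,x,x')>0$. Then $\rho\le\rho_0$, since $|u_n|\le T-s$. Omitting $t$, we have
\begin{align*}
L_nu_n(x)-L_nu_n(x')={}&-\big(u_n(x)-u_n(x')\big)\int\pi\,dz\\
&+\int\big(u_n(z)-u_n(x)\big)\big(J_n(x,z-x)-\pi(z)\big)\,dz\\
&+\int\big(u_n(x')-u_n(z)\big)\big(J_n(x',z-x')-\pi(z)\big)\,dz .
\end{align*}
The first term is at most $-Nc_2H(\rho)^{1-\gamma}$. Comparing $V$ at $(z,x')$ and at $(x,x')$ gives
$$
u_n(z)-u_n(x)\le\Theta+N\big(\omega(\rho+|z-x|)-\omega(\rho)\big).
$$
Comparing $V$ at $(x,z)$ and at $(x,x')$ gives the same bound for $u_n(x')-u_n(z)$, with $|z-x'|$ in place of $|z-x|$. By \eqref{un} and \eqref{lyap}, for almost every such $t$,
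$$
-\partial_tV\le C_n\Theta-\tfrac12Nc_2H(\rho)^{1-\gamma}+2\le C_n\Theta .
$$
Here $C_n$ is twice an upper bound for the total mass of $J_n$. Since $V(T,\cdot,\cdot)<0$, we obtain $\Theta(t)\le C_n\int_t^T\Theta$. Therefore $\Theta=0$.
\end{proof}

\begin{lemma}\label{cont}
Let $f$ be a bounded Borel function with $\|f\|<\infty$. Let $u$ be the solution of $\partial_tu+Lu+f=0$, $u(T)=0$, given by Lemma \ref{contract}. Then $u$ has a bounded continuous version on $[s,T]\times\R^d$, and
\begin{equation}\label{umod}
|u(t,x)-u(t,x')|\le C\sup|f|\;H(|x-x'|)^{-\gamma}.
\end{equation}
\end{lemma}

\begin{proof}
The Picard iteration for \eqref{un} converges in $C([s,T];L_2)$ as well as uniformly. So $u_n$ is also the $L_2$-solution. Since $(\partial_t+L_n)(u_n-u)=(L-L_n)u$, Lemma \ref{contract} gives
$$
\|u_n-u\|\le C\|(L-L_n)u\| .
$$
The symbol associated with $j_n$ is at most $\psi$. Hence, by \eqref{point} and Proposition \ref{key}, the operators $L_n:H^{\psi,2}_2\to L_2$ are uniformly bounded. They converge to $L$ on $\cS$. It follows that $\|u_n-u\|\to0$.

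For $t<t'$ and $\eta>0$,
$$
\bP^n_{t,x}(|X_{t'}-x|>\eta)\le(t'-t)\int\big(1\wedge|y|/\eta\big)\bar J(y)\,dy .
$$
Together with the Markov property and Lemma \ref{modulus}, this shows that $(u_n)$ is asymptotically equicontinuous in $(t,x)$. Hence $u_n$ converges locally uniformly to a continuous version of $u$, and \eqref{umod} follows from Lemma \ref{modulus}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
\textbf{Step 1} (Uniqueness). Let $\bP$ be any solution with initial time $s$. Take $f$ and $u$ as in Lemma \ref{cont}, and $\tau$ as in Lemma \ref{krylov}. The mollifications $u_\eta$ converge to $u$ boundedly and pointwise. Since $L:H^{\psi,2}_2\to L_2$ is bounded, we also have $\|\partial_tu_\eta+Lu_\eta+f\|\to0$. Optional stopping and \eqref{kry1} give
$$
\bE\int_{\tau\wedge T}^Tf(t,X_t)\,dt=\bE\,u(\tau\wedge T,X_{\tau\wedge T}).
$$
As $r\downarrow0$, $\tau$ decreases to $s$ almost surely, by \eqref{kry1}. Since $u$ is continuous and $X$ is right continuous,
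\begin{equation}\label{repr}
\bE\int_s^Tf(t,X_t)\,dt=\bE\,u(s,X_s).
\end{equation}
Thus the initial distribution determines the law of $X_t$ for almost every $t$, and by right continuity for every $t$. This holds for all initial times and distributions. The usual conditioning argument then gives uniqueness and, once existence is known, the strong Markov property (see \cite[Theorem 4.4.2]{EK}).

\textbf{Step 2} (Existence). Let $\bP^n$ be the law of the process generated by $L_n$ with the given initial distribution. Since $J_n\le\bar J$ and $\int(1\wedge|y|)\bar J\,dy<\infty$, these laws are tight by Aldous' criterion. Let $\bP$ be a limit point. It satisfies \eqref{kry2} for continuous $f$ with compact support. Hence its expected occupation measure is absolutely continuous, and \eqref{kry2} holds for all bounded Borel $f$.

Let $\varphi\in C_c^\infty$. Then $L_n\varphi\to L\varphi$ uniformly, and $L\varphi$ is bounded with $\|L\varphi\|<\infty$. Choose uniformly bounded $f_l\in C_c$ with $\|f_l-L\varphi\|\to0$. By \eqref{kry2},
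$$
\lim_{l\to\infty}\limsup_{n\to\infty}\,(\bE^n+\bE)\int_s^T|f_l-L\varphi|(t,X_t)\,dt=0 .
$$
So $L\varphi$ may be replaced by continuous functions when passing to the limit in the martingale identity. Hence $\bP$ is a solution.

By uniqueness, $\bP^n_{s,x}$ converges to the solution $\bP_{s,x}$. In particular $\bP_{s,x}$ is Borel in $(s,x)$.

\textbf{Step 3} (The strong Feller estimate). By \eqref{repr}, the function $\bE_{s,x}\int_s^Tf(t,X_t)\,dt$ satisfies \eqref{umod}. By bounded convergence this extends to all bounded Borel $f$. For $f(t,\cdot)=P_{t,T}\varphi$, the Markov property shows that this function equals $(T-s)P_{s,T}\varphi(x)$. This proves \eqref{feller}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corsde}]
By Remark \ref{remJ}(i), Theorem \ref{thm2} applies to $\cL^\sigma$. By It\^o's formula, each weak solution solves the martingale problem. Conversely, a solution $X$ of the martingale problem is the sum of its jumps. The jump measure of
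$$
Z_t=\sum_{s<r\le t}\sigma(r,X_{r-})^{-1}(X_r-X_{r-})
$$
has the deterministic compensator $j(|y|)\,dy\,dt$. So $Z$ is a L\'evy process with exponent $\psi$, and $X$ solves \eqref{sde}.
\end{proof}

\section{Proof of Theorem \ref{thm3}}\label{sec7}

The numbers $s>0$ for which $\psi(sR)/\psi(R)\to1$ form a multiplicative group. Since $\psi$ is not slowly varying, some $s\in(1,1+\eta)$ lies outside this group. By \cite{BGR}, $\psi(R)$ is comparable to $\int(1\wedge R^2|y|^2)j(|y|)\,dy$. Hence $\psi(R)\to\infty$, and $\psi(sR)/\psi(R)$ is bounded above and below. Choose $R_n\to\infty$ with
$$
\psi(sR_n)/\psi(R_n)\to\kappa\in(0,\infty)\setminus\{1\}.
$$

We prove both assertions together. We define two matrices $\sigma_1,\sigma_2$, three operators $A_0=\cL,A_1,A_2$, and three linear forms $l_0,l_1,l_2$ of $z=(z^1,z^2)\in\R^2$.
\begin{itemize}
\item[(i)] Let $\Omega=(0,T)\times\R^d$, $\sigma_1=I$, $\sigma_2=sI$ and $A_i=\partial_t^\alpha-\cL^{\sigma_i}$. Put
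$$l_0=z^2,\qquad l_1=z^1-z^2,\qquad l_2=z^1-\kappa z^2 .$$
\item[(ii)] Let $\Omega=\R^d$, let $\sigma_i$ multiply the $i$-th coordinate by $s$, and let $A_i=\cL^{\sigma_i}$. Put
$$l_0=z^2-z^1,\qquad l_1=z^2-\kappa z^1,\qquad l_2=\kappa z^2-z^1 .$$
\end{itemize}
In both cases the kernels of $l_1$ and $l_2$ are two lines $z^1=c_\pm z^2$ with $0<c_-<c_+$, and $l_0(c_\pm,1)\ne0$.

Fix an open cube $Q\subset\Omega$. In this section $\|\cdot\|$ is the norm of $L_p(\Omega)$. For $z\in L_p(Q;\R^2)$, extended by zero, define
$$
\err(z)=\inf_{u\in C_c^\infty(Q)}\Big(\|u\|+\sum_{i=0}^2\|A_iu-l_i(z)\|\Big).
$$
This is a seminorm, and $\err(z)\le C\|z\|$.

\begin{lemma}\label{wave}
Let $e$ be $(1,0)$ or $(0,1)$. There are linear functions $\Phi_n$ on $\Omega$, with $|\nabla\Phi_n|\to\infty$, such that $\err(\chi\cos(\Phi_n)\,e)\to0$ for every $\chi\in L_p(Q)$.
\end{lemma}

\begin{proof}
By density we may take $\chi\in C_c^\infty(Q)$. Let $E(x)=e^{\ii\xi\cdot x}$, and let $\sigma$ be a constant matrix. Then
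$$
\cL^\sigma(\chi E)+\psi(\sigma^T\xi)\chi E=E\cL^\sigma\chi+\int(\tau_{\sigma y}\chi-\chi)(\tau_{\sigma y}E-E)\,j(|y|)\,dy .
$$
By the Minkowski and Cauchy--Schwarz inequalities, the right side has norm at most $C(1+\psi(\sigma^T\xi)^{1/2})$. Similarly,
$$
\|\partial_t^\alpha(\chi e^{\ii nt})-(\ii n)^\alpha\chi e^{\ii nt}\|\le C .
$$
For $\alpha=1$ this is the product rule. For $\alpha<1$ it follows from the formula $\partial_t^\alpha w=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty(w(t)-w(t-r))r^{-1-\alpha}\,dr$.

The following choices now prove the lemma. In case (i), take
\begin{align*}
\Phi_n&=nt,&u&=n^{-\alpha}\chi\cos(nt-\alpha\pi/2)&&\text{for }e=(1,0),\\
\Phi_n&=R_nx^1,&u&=-\psi(R_n)^{-1}\chi\cos\Phi_n&&\text{for }e=(0,1).
\end{align*}
In case (ii), take
\begin{align*}
\Phi_n&=R_nx^1,&u&=\psi(R_n)^{-1}\chi\cos\Phi_n&&\text{for }e=(1,0),\\
\Phi_n&=R_nx^2,&u&=-\psi(R_n)^{-1}\chi\cos\Phi_n&&\text{for }e=(0,1).\qedhere
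\end{align*}
\end{proof}

Waves with other profiles would involve frequencies at which we know nothing about $\psi$. The next lemma builds two-valued oscillations from cosines alone.

\begin{lemma}\label{split}
Let $e$ be as above, let $E\subset Q$ be measurable, and let $0<\pi_0<1$ and $\ep>0$. There is a measurable set $E_+\subset E$ such that
$$
\big||E_+|-\pi_0|E|\big|+\err\big((1_{E_+}-\pi_01_E)e\big)\le C\ep ,
$$
where $C$ does not depend on $\ep$.
\end{lemma}

\begin{proof}
Put $y_0=\pi_01_E$, $\chi_l=\min\{y_l,1-y_l\}$ and $y_{l+1}=y_l+\chi_l\cos\Phi_{n_l}$. Then $0\le y_l\le1_E$. By Lemma \ref{wave} and the Riemann--Lebesgue lemma, we can choose $n_l$ so large that
$$
\err\big((y_{l+1}-y_l)e\big)+\Big|\int(y_{l+1}-y_l)\Big|+\Big|\int\big(y_{l+1}^2-y_l^2-\tfrac12\chi_l^2\big)\Big|\le\ep2^{-l}.
$$
Since $\int y_l^2\le|Q|$, we get $\sum_l\int\chi_l^2<\infty$. So for large $l$ the function $y_l$ is within $\ep$, in $L_1$ and in $L_p$, of the indicator of $E_+=\{y_l>1/2\}$.
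\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\textbf{Step 1} (A staircase). To \emph{split} an atom of a measure on $\R^2$ is to replace it by two atoms, with the same total mass and barycenter, on a horizontal or vertical line. Let $c=\sqrt{c_-c_+}$ and
$$
p_0=\frac{2}{1-\sqrt{c_-/c_+}} .
$$
Start with the unit mass at $0$. Split it into $(\pm c,0)$, and then split $(c,0)$ into $(c,\pm1)$. The point $(c,1)$ now has mass $1/4$.

Let $\zeta>0$ be small. An atom at $t(c,1)$ can be split into $t(c_-,1)$ and $t((1+\zeta)c,1)$. The latter can be split into $t(1+\zeta)(c,c/c_+)$ and $t(1+\zeta)(c,1)$. Two of the three resulting atoms lie on the lines $z^1=c_\pm z^2$. The fraction of the mass which arrives at the third, $t(1+\zeta)(c,1)$, is
$$
\pi_\zeta=\frac{c-c_-}{(1+\zeta)c-c_-}\cdot\frac{(1+\zeta)^{-1}-c/c_+}{1-c/c_+}=1-p_0\zeta+O(\zeta^2).
$$
For $p>p_0$, fix $\zeta$ with $\pi_\zeta(1+\zeta)^p>1$. Repeat this step $N$ times, and finally split $(1+\zeta)^N(c,1)$ into $(1+\zeta)^N(c_\pm,1)$. Apart from the atoms at $(-c,0)$ and $(c,-1)$, the resulting measure $\mu_N$ is carried by the two lines. Therefore
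$$
\sup_N\int\min\{|l_1|,|l_2|\}^p\,d\mu_N<\infty,\qquad\int|l_0|^p\,d\mu_N\ge C^{-1}\big(\pi_\zeta(1+\zeta)^p\big)^N\to\infty .
$$

\textbf{Step 2} (Realization). Start with the function $z=0$, and apply Lemma \ref{split} once for each of the finitely many splittings. We obtain a function $z$ with values in the support of $\mu_N$, such that $\err(z)<1$ and the distribution of $z$ on $Q$ is as close to $\mu_N$ as we wish. Hence there are $u_N\in C_c^\infty(Q)$ with
$$
\sup_N\Big(\|u_N\|+\big\|\min_{i=1,2}|A_iu_N|\big\|\Big)<\infty,\qquad\|\cL u_N\|\to\infty .
$$

\textbf{Step 3} (A single coefficient). Choose a ball $B^N\subset\R^d$ such that $A_1u_N$ and $A_2u_N$ have norm at most $1$ on the set $\{x\notin B^N\}$. After translating each $u_N$ in $x$, we may assume that these balls are disjoint. For $x\in B^N$ let $\sigma=\sigma_i$, where $i$ is the smallest index minimizing $|A_iu_N|$ at the given point. Elsewhere let $\sigma=\sigma_1$. This $\sigma$ and the sequence $(u_N)$ have the required properties.
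\end{proof}

\section{Further discussions}

\begin{remark}
Nadirashvili's example \cite{Nad} has two smooth approximations of the same coefficients with different limiting processes. This cannot happen under the hypotheses of Theorem \ref{thm2}. Suppose that kernels $J^{(n)}$ satisfy those hypotheses uniformly and converge a.e.\ to such a kernel $J$. Then $L^{(n)}\varphi$ is uniformly bounded and converges to $L\varphi$ in $L_2((s,T)\times\R^d)$ for $\varphi\in C_c^\infty$. By \eqref{kry2} and Step 2 of the proof of Theorem \ref{thm2}, the laws converge to the unique solution for $L$.
\end{remark}

\begin{remark}
Two hypotheses of the positive results cannot simply be omitted.

(i) Theorem \ref{thm1} allows $J$ to vanish in some directions, but Theorem \ref{thm2} does not. Let $d=1$ and $J(x,y)=j(|y|)1_{y\operatorname{sgn}x>0}$, with $\operatorname{sgn}0=1$. If $S$ is the driftless subordinator with L\'evy density $j$, then $S$ and $-S$ both solve the martingale problem from $0$.

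(ii) If $m$ depends on both $t$ and $x$, then \eqref{mainest} can fail for large $p$ even when $\psi$ is slowly varying. To see this, repeat Section \ref{sec7} with $A_1=\partial_t^\alpha-\cL$ and $A_2=\partial_t^\alpha-\kappa\cL$.
\end{remark}

\begin{remark}
Theorem \ref{thm3} is a converse for the $L_p$-estimates only. We do not claim that slow variation is necessary for uniqueness in law. We also do not treat kernels $a(t,x,y)j(|y|)$ with $a$ an arbitrary bounded measurable function of all three variables.
\end{remark}

\appendix
\section{Auxiliary results}

The first lemma is a standard Tauberian fact; compare \cite{GRT}.

\begin{lemma}\label{tauber}
If $\psi$ is slowly varying at infinity, then $\beta=0$.
\end{lemma}

\begin{proof}
Let $\phi$ be as in Section \ref{sec3}, and let $\mathcal N$ be a standard Gaussian vector in $\R^d$. Then $\phi(R^2)=\bE\,\psi(\sqrt2R\mathcal N)$. By Potter's bounds \cite[Theorem 1.5.6]{BGT} and dominated convergence, $\phi(R^2)/\psi(R)\to1$. So $\phi$ is slowly varying at infinity. Moreover,
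$$
\phi(s)=s\int_0^\infty e^{-st}h(\sqrt t)\,dt .
$$
Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give $h(r)/\phi(r^{-2})\to1$ as $r\downarrow0$.
\end{proof}

The second lemma is the unperturbed theory. It follows from two known theorems, as in \cite[Section 8]{Pr}.
\begin{itemize}
\item[(C)] (Cowling \cite{Cow}) Let $-A$ generate a symmetric sub-Markov semigroup, and let $\eta>0$. Then $\|(A+\eta)^{\ii s}\|_{L_p\to L_p}\le C_pe^{\theta_p|s|}$ for $s\in\R$, where $C_p$ and $\theta_p<\pi/2$ depend only on $p$.
\item[(DV)] (Dore and Venni \cite{DV}) Let $A,B$ be invertible sectorial operators on a UMD space, with commuting resolvents. Suppose that $\|A^{\ii s}\|\le Ke^{\theta_A|s|}$ and $\|B^{\ii s}\|\le Ke^{\theta_B|s|}$, with $\theta_A+\theta_B<\pi$. Then $A+B$ is invertible on the intersection of the domains, and $\|Au\|+\|Bu\|\le N\|(A+B)u\|$. The constant $N$ depends only on $K,\theta_A,\theta_B$ and the UMD constant.
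\end{itemize}

\begin{lemma}\label{base}
Let $m_0(x)$ be Borel, with $\Lambda^{-1}\le m_0\le\Lambda$. For $w\in\bL_{q,p}(T)$, the equation $\partial_t^\alpha u=m_0\cL u+w$ has a unique solution $u\in\bH^\alpha_{q,p}(T)$. For every $\mu>0$,
$$
\|e^{-\mu t}\cL u\|_{\bL_{q,p}(T)}+\mu^\alpha\|e^{-\mu t}u\|_{\bL_{q,p}(T)}\le N\|e^{-\mu t}w\|_{\bL_{q,p}(T)},
$$
where $N=N(\alpha,p,q,\Lambda)$. If $p=q=2$ and $m_0$ is constant, then
$$
\|e^{-\mu t}m_0\cL u\|_{\bL_{2,2}(T)}\le\|e^{-\mu t}w\|_{\bL_{2,2}(T)} .
$$
Likewise, $\mu u-m_0\cL u=w$ is uniquely solvable in $H^{\psi,2}_p$, and $\|\cL u\|_p+\mu\|u\|_p\le N\|w\|_p$. If $p=2$ and $m_0$ is constant, then $\|m_0\cL u\|_2\le\|w\|_2$.
\end{lemma}

\begin{proof}
The Dirichlet form of $\cL$ is also a Dirichlet form on $L_2(dx/m_0)$, where its generator is $m_0\cL$. Let $-A$ be the generator of the associated contraction semigroup on $L_p(dx/m_0)$. It agrees with $m_0\cL$ on $\cS$, so its domain contains $H^{\psi,2}_p$. Conversely, if $u$ is in the domain, then duality gives $\int u\,\cL\varphi\,dx=-\int\varphi\,Au\,dx/m_0$ for $\varphi\in\cS$. Hence $u\in H^{\psi,2}_p$. The elliptic assertions follow from contractivity and, for $p=2$, from Plancherel's theorem.

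Conjugation by $e^{-\mu t}$ turns $\partial_t^\alpha$ into $B=(\mu+d/dt)^\alpha$, and $\|B^{-1}\|\le\mu^{-\alpha}$. By the UMD-valued Mikhlin theorem, $\|B^{\ii s}\|\le C(1+s^2)e^{\alpha\pi|s|/2}$, uniformly in $\mu$ and $T$. By (C), we can apply (DV) to $A+\eta$ and $B$, with a constant independent of $\eta>0$ and $\mu$. Taking $\eta$ small compared with $\mu^\alpha$, we remove the term $\eta u$ by a Neumann series. This proves the first estimate.

If $p=q=2$ and $m_0$ is constant, extend $w$ by zero. The map $e^{-\mu t}w\mapsto e^{-\mu t}m_0\cL u$ is then given by the causal Fourier multiplier
$$
-\frac{m_0\psi(\xi)}{(\mu+\ii\tau)^\alpha+m_0\psi(\xi)},
$$
whose modulus is at most $1$.
\end{proof}

\end{document}
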